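\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal R}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\id}{\mathbf 1}

\begin{document}

\title{\bf On the sharp threshold for singularity resolution in mimetic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bounce of mimetic gravity with an $f(\square\phi)$ term is known to require a change of branch of $f$. We study this mechanism in the full nonlinear theory, without symmetry, and prove that its stability is decided by the radius of analyticity of the initial perturbations. Above an explicit critical radius, all small perturbations of the Chamseddine-Mukhanov universe change branch and bounce. With a positive cosmological constant they are also geodesically complete. Below the same radius, arbitrarily small perturbations make the Ricci scalar diverge in finite time. Moreover, no analytic $f$, however it is branched, gives a flat bounce of positive mimetic density which is stable under smooth perturbations.
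\end{abstract}

\section{Introduction}

The singularities of General Relativity (GR) persist when symmetry assumptions are dropped. A theory which is meant to remove them should pass the same test, and its regular homogeneous solutions should have regular inhomogeneous neighbours.

Chamseddine and Mukhanov (CM) proposed such a theory \cite{CMcosmo,CMBH} by adding a function $f(\square\phi)$ to the action of mimetic gravity \cite{CMmimetic}. It bounds the expansion rate, and its flat Friedmann solutions bounce as in effective loop quantum cosmology (LQC) \cite{BSS,LLNW}. Brahma, Golovnev and Yeom \cite{BGY} showed that a flat Friedmann universe cannot bounce on the branch of $f$ which reproduces GR, and that the CM solution passes through branch points where $f''$ diverges (see also \cite{HAP,dC1}). They left open whether this passage works stably for generic solutions.

Later results concern homogeneous spacetimes or linear perturbations. The vacuum Kantowski-Sachs solutions of the model are singular, as shown by de Cesare, Seahra and Wilson-Ewing \cite{dCSW}, who also pointed to the fully inhomogeneous change of branch as an open problem. Linear scalar perturbations have a ghost or a gradient instability \cite{FGM}, and de Cesare \cite{dC2} showed that a bounce always comes with the latter. Linear theory does not tell whether the instability saturates or ends in a singularity, which is a real question in a model designed to limit curvature. Nor does it tell whether any inhomogeneous universe survives the bounce.

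Here we answer both questions. Let $a$ and $c$ be the scale factor and the scalar sound speed of a flat Friedmann solution, and define the comoving length
\begin{equation}\label{ell}
\ell(t_0,t_1)=\int_{t_0}^{t_1}\mu\,dt,\qquad \mu=\frac{\sqrt{\max(0,-c^2)}}{a}.
\end{equation}
We measure perturbations at $t_0$ in a norm which requires their Fourier modes to decay like $e^{-r|k|}$, so that $r$ is a radius of analyticity. For the CM model we prove the following.
\begin{itemize}
\item If $r>\ell(t_0,t_1)$, all small data give exact solutions with bounded curvature up to $t_1$, and they change branch on spacelike hypersurfaces. With a positive cosmological constant one can take $t_1=\infty$.
\item If $r<\ell(t_0,t_1)$, there are arbitrarily small data for which the Ricci scalar diverges before $t_1$. Such data also accumulate at every sufficiently small solution of the first kind.
\end{itemize}
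For every other analytic function $f$ with a bounce of positive mimetic density, we show that arbitrarily small analytic perturbations become singular before the bounce. To our knowledge these are the first nonlinear stability and blow-up theorems for inhomogeneous solutions near such a bounce.

The idea of prescribing the growing mode at the final time, which we use to produce singularities, comes from the work of Duchon and Robert \cite{DR} and of Caflisch and Orellana \cite{CO} on vortex sheets. In gravity it has to be combined with tensor modes, gauge modes and the momentum constraint.

We first write the equations in a form which is regular at branch points (Sec.~\ref{sec:model}) and expand them around a Friedmann universe (Sec.~\ref{sec:pert}). We then treat the two sides of the threshold (Sec.~\ref{sec:stable} and Sec.~\ref{sec:sing}) and turn to general functions (Sec.~\ref{sec:general}).

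\section{\label{sec:model}The model on all branches}

We use the conventions of Ref.~\cite{BGY}. The action
\begin{equation}
S=\int d^4x\sqrt{-g}\left(\frac12R-\lambda\left(1+(\partial\phi)^2\right)-f(\chi)\right),\qquad \chi=\square\phi,
\end{equation}
gives $(\partial\phi)^2=-1$ and
\begin{gather}
G_{\mu\nu}=2\lambda\phi_{,\mu}\phi_{,\nu}-\phi_{,\mu}f'_{,\nu}-\phi_{,\nu}f'_{,\mu}+g_{\mu\nu}\left(\phi^{,\alpha}f'_{,\alpha}-f+\chi f'\right),\label{Einstein}\\
\square f'=2\nabla_\mu(\lambda\partial^\mu\phi).\label{wave}
\end{gather}
The only matter is the mimetic fluid. A cosmological constant is an additive constant in $f$.

A multi-valued function is a curve in the space of $(\chi,f,f')$ along which $df=f'd\chi$. On this curve define
\begin{equation}
P=-\chi-\frac32f',\qquad E=\frac13\chi^2-f+\chi f',
\end{equation}
so that $dE=-\frac23\chi\,dP$. Conversely, any function $E(P)$ determines such a curve by
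\begin{equation}\label{param}
\chi=-K,\qquad f'=\frac23(K-P),\qquad f=\frac23KP-\frac13K^2-E,\qquad K\equiv\frac32\frac{dE}{dP}.
\end{equation}
We call the model \emph{analytic} if $E$ is real analytic on an open interval, and we assume this throughout. The branch points of $f$ are the zeros of $K_P\equiv dK/dP$. A solution consists of smooth fields $g_{\mu\nu},\phi,\lambda,P$ which obey the field equations with the substitution (\ref{param}). Away from branch points this is the usual notion, and $P$ records the branch.

In the units of Ref.~\cite{BGY}, the CM function with a cosmological constant $0\le\Lambda<\frac23$ is
$$f=\Lambda-\frac23\left(1+\frac12\chi^2-\chi\arcsin\chi-\sqrt{1-\chi^2}\right),$$
which corresponds to
\begin{equation}\label{CM}
E=\frac23(1-\cos P)-\Lambda,\qquad K=\sin P.
\end{equation}
In this case $P$ is, up to conventions, the angle already used in Refs.~\cite{BSS,dCSW,AG}.

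Take $\phi=t$ and $ds^2=-dt^2+\gamma_{ij}dx^idx^j$. Then $K=-\square\phi$ is the trace of $K_{ij}=\frac12\dot\gamma_{ij}$. Let $\sigma^i_j$ be its traceless part, $\sigma^2=\sigma^i_j\sigma^j_i$, and let $D$ and $\cR_{ij}$ be the connection and the Ricci tensor of $\gamma$. We have
\begin{gather*}
G_{00}=\frac12\cR+\frac13K^2-\frac12\sigma^2,\qquad G_{0i}=D_j\sigma^j_i-\frac23\partial_iK,\\
G^i_j=\dot\sigma^i_j+K\sigma^i_j+\cR^i_j-\frac13\delta^i_j\left(\frac32\cR+2\dot K+K^2+\frac32\sigma^2\right).
\end{gather*}
With the mimetic density $\epsilon=2\lambda-\partial_tf'$, the same components of the right-hand side of (\ref{Einstein}) are $\epsilon+\frac13K^2-E$, $-\partial_if'$ and $\delta^i_j(E-\frac13K^2-\partial_tf')$. Equating them gives the evolution system
\begin{equation}\label{evol}
\begin{aligned}
\dot\gamma_{ij}&=2\gamma_{ik}\sigma^k_j+\frac23K(P)\gamma_{ij},\\
\dot\sigma^i_j&=-K(P)\sigma^i_j-\cR^i_j+\frac13\cR\,\delta^i_j,\\
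\dot P&=-\frac32E(P)-\frac34\sigma^2-\frac14\cR,
\end{aligned}
\end{equation}
together with
\begin{gather}
M_i\equiv D_j\sigma^j_i-\frac23\partial_iP=0,\label{mom}\\
\epsilon=E(P)+\frac12\cR-\frac12\sigma^2.\label{ham}
\end{gather}
Nothing in these equations is singular at a branch point.

Equation (\ref{ham}) only determines $\lambda$, and (\ref{mom}) need only be imposed initially. Indeed, by $df=f'd\chi$, the divergence of the right-hand side of (\ref{Einstein}) is $\phi_{,\nu}\left(2\nabla_\mu(\lambda\partial^\mu\phi)-\square f'\right)$. If (\ref{evol}) and (\ref{ham}) hold, the spatial part of the Bianchi identity therefore reads $\partial_t(\sqrt\gamma M_i)=0$. Once $M_i=0$, its temporal part gives (\ref{wave}), that is
\begin{equation}\label{charge}
\partial_t(\sqrt\gamma\,\epsilon)=-\sqrt\gamma\,D^iD_if'.
\end{equation}
By \emph{data} we always mean initial values which satisfy (\ref{mom}). There are plenty of them without symmetry, since $\sigma=0$ and $P=const$ is allowed with any metric $\gamma$.

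Note that (\ref{evol}) and (\ref{ham}) give $\dot P=-E-\sigma^2-\frac12\epsilon$. On a branch with $f(0)=f'(0)=f''(0)=0$ we have $E\ge0$ and $K_P>0$ for small $K$. As long as $\epsilon\ge0$, the expansion then cannot turn from negative to positive along any comoving worldline. This is the obstruction of Ref.~\cite{BGY}, now without symmetry.

\section{\label{sec:pert}Departures from the Friedmann universe}

A flat Friedmann solution obeys $3H=K(\bar P)$, $\bar\epsilon=E(\bar P)\propto a^{-3}$ and $\dot{\bar P}=-\frac32\bar\epsilon$. We always take $\bar\epsilon>0$. Then $\bar P$ is strictly decreasing, so using $P$ as the parameter is no restriction on the part of $f$ which the universe visits. We define
\begin{equation}\label{cs}
c^2=\frac13\left(K_P(\bar P)-1\right)=-\frac{f''}{2+3f''},
\end{equation}
which is the squared sound speed of Ref.~\cite{FGM}. For the CM model, with $\nu=\frac34\Lambda$,
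\begin{equation}
a^3=1+\frac1\nu\sinh^2\left(\sqrt{\nu(1-\nu)}\,t\right),\qquad \bar\epsilon=\frac{\frac43-\Lambda}{a^3},\qquad c^2=-\frac{\bar\epsilon+\Lambda}{2}<0.
\end{equation}
The branch changes at $\bar P=\frac{3\pi}2$ and $\bar P=\frac\pi2$, and the bounce is at $\bar P=\pi$. The length (\ref{ell}) is finite even for the whole history. For $\Lambda=0$, where $a^3=1+t^2$,
\begin{equation}\label{ellCM}
\ell(-\infty,\infty)=\sqrt{\frac23}\int_{-\infty}^{\infty}\frac{dt}{(1+t^2)^{5/6}}=\sqrt{\frac{2\pi}3}\,\frac{\Gamma(1/3)}{\Gamma(5/6)}.
\end{equation}

We work on $I\times\mathbb R^3$. Either $I=[t_0,t_1]$ is a compact interval on which the background exists, or $I=[t_0,\infty)$ and $t_1=\infty$. In the latter case we require a de Sitter future, meaning that $\bar P$ tends to a point in the domain of $E$ with $K>0$. The CM model with $\Lambda>0$ has this property. In both cases $\bar P$ stays in a compact set, $a$ is bounded below, $\int_Idt/a<\infty$ and $\int_{t_0}^ta\le Ca(t)$. Here and below $C$ denotes constants independent of the time, the wave vector and the perturbation.

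Introduce symmetric matrices $h$ and $v$ by
$$\gamma=a^2(\id+h),\qquad Y\equiv\sigma+\frac13(P-\bar P)\id=\frac1a(\id+h)^{-1}v.$$
Then $P-\bar P=\tr Y$, and (\ref{evol}) gives
\begin{align*}
\dot h&=\frac2av+\frac23\left(K(\bar P+\tr Y)-K(\bar P)-\tr Y\right)(\id+h),\\
\dot Y^i_j&=-3HY^i_j-\left(\cR^i_j-\frac14\cR\,\delta^i_j\right)+O(Y^2).
\end{align*}
Let $\mathcal Sh$ be the linearisation of $\cR_{ij}-\frac14\cR\gamma_{ij}$. Since $M_i=D_jY^j_i-\partial_i\tr Y$, the exact equations for $U=(h,v)$ take the form
\begin{gather}
\dot h=\frac2a\left(v+c^2(\tr v)\id\right)+N_h,\qquad \dot v=-2Hv-\frac1a\mathcal Sh+N_v,\label{hv}\\
\partial_jv_{ij}-\partial_i\tr v=Q_i.\label{Q}
\end{gather}
The remainders $aN_h$, $aN_v$ and $Q$ are power series which start at second order and converge uniformly in $t$ for small $h,v$. There are no derivatives in $N_h$. Each term of $N_v$ contains either no derivatives, two factors $\partial h$, or one factor $\partial^2h$. Each term of $Q$ contains one factor $\partial h$ or $\partial v$.

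Consider first the linear part. Write $u(x)=\int\hat u(k)e^{ikx}d^3k$, and for each $k$ use an orthonormal frame with $e_1=k/|k|$. Put
$$\tau=\hat h_{22}+\hat h_{33},\qquad q=\hat v_{22}+\hat v_{33},\qquad p=\tr\hat v,$$
and let TT denote the traceless part of the transverse block $A,B=2,3$. The components of $\mathcal Sh$ are $\frac14|k|^2\tau$ for $11$, zero for $1A$, and $\frac12|k|^2\hat h^{\rm TT}_{AB}$ for $AB$. Therefore the linearisation of (\ref{hv}) is
\begin{equation}\label{lin}
\begin{aligned}
a\,\partial_t\tau&=4c^2p+2q,& a(\partial_t+2H)p&=-\tfrac14|k|^2\tau,\\
a\,\partial_t\hat h_{11}&=2(1+c^2)p-2q,\qquad& (\partial_t+2H)q&=0,\\
a\,\partial_t\hat h_{1A}&=2\hat v_{1A},& (\partial_t+2H)\hat v_{1A}&=0,\\
a\,\partial_t\hat h^{\rm TT}&=2\hat v^{\rm TT},& a(\partial_t+2H)\hat v^{\rm TT}&=-\tfrac12|k|^2\hat h^{\rm TT},
\end{aligned}
\end{equation}
while the exact constraint (\ref{Q}) reads
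\begin{equation}\label{Qk}
i|k|\,(-q,\hat v_{12},\hat v_{13})=\hat Q.
\end{equation}

To control the remainders, let $\kk=\max(1,|k|)$ and, for $r\ge0$,
\begin{equation}\label{norm}
\|u\|_{r,\alpha}=\sup_{k\neq0}\,|k|\,\kk^{\alpha-1}e^{r\kk}|\hat u(k)|,\qquad \|u\|_r\equiv\|u\|_{r,4}.
\end{equation}
For $\alpha>3$ this norm bounds $\sup|u|$. For $r>0$ it bounds every derivative of $u$, and $u$ is holomorphic for $|\operatorname{Im}x|<r$. For pairs such as $U$ or $N=(N_h,N_v)$ we use (\ref{norm}) with the convention $\hat U=(\kk\hat h,\hat v)$. Thus $\|U\|_{r,\alpha}$ controls $h,\partial h,v$ with index $\alpha$, and $\partial^2h,\partial v$ with index $\alpha-1$.

Let $3<\alpha\le4$, and let $\alpha'$ be $\alpha$ or $\alpha-1$. Then, with $C$ independent of $r$,
\begin{equation}\label{prod}
|\widehat{uw}(k)|\le C\kk^{-\alpha'}e^{-r\kk}\|u\|_{r,\alpha}\|w\|_{r,\alpha'}.
\end{equation}
To see this, write $k=l+j$ in the convolution. The exponentials are handled by $\kk\le\langle l\rangle+\langle j\rangle$. The larger of $\langle l\rangle$ and $\langle j\rangle$ is at least $\kk/2$, so
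$$\langle l\rangle^{-\alpha}\langle j\rangle^{-\alpha'}\le2^{\alpha'}\kk^{-\alpha'}\left(\langle l\rangle^{-\alpha}+\langle j\rangle^{-\alpha}\right).$$
The remaining factor is $n(l)n(j)\le n(l)^2+n(j)^2$, where $n(j)=\langle j\rangle/|j|$. Both $n^2-1$ and $\langle j\rangle^{-\alpha}$ are integrable on $\mathbb R^3$, which proves (\ref{prod}).

Applying (\ref{prod}) term by term to the power series, we obtain for small $U,U'$
\begin{equation}\label{nonlin}
\begin{aligned}
\|N(U)-N(U')\|_{r,\alpha-1}&\le\frac Ca\left(\|U\|_{r,\alpha}+\|U'\|_{r,\alpha}\right)\|U-U'\|_{r,\alpha},\\
\kk^{\alpha-1}e^{r\kk}|\hat Q(U)-\hat Q(U')|&\le C\left(\|U\|_{r,\alpha}+\|U'\|_{r,\alpha}\right)\|U-U'\|_{r,\alpha}.
\end{aligned}
\end{equation}

The fixed points below are taken among functions $\hat U(t,k)$ which are continuous in $t$ and measurable in $k$. Wherever the radius is positive they are analytic in $x$, and hence smooth in $t$ by (\ref{hv}). Solutions analytic in $x$ are determined by their data, by the uniqueness part of the Cauchy-Kovalevskaya theorem \cite{Nishida} applied to the first-order system for $(h,\partial h,v)$. The solution generated by analytic data always means this one.

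\section{\label{sec:stable}Inhomogeneous change of branch}

We now show that above the threshold the mechanism works for all small data.

\begin{theorem}\label{T1}
Let $r>\ell(t_0,t_1)$ and $0<r'<r-\ell(t_0,t_1)$. All data with sufficiently small $\delta=\|U(t_0)\|_r$ generate a solution on $I\times\mathbb R^3$ with
\begin{equation}\label{bound}
\|U(t)\|_{r'+\ell(t,t_1)}\le C\delta.
\end{equation}
Its Riemann tensor is bounded in comoving orthonormal frames, and $\epsilon>0$ everywhere. Each branch point which the background passes in the interior of $I$ is passed on a smooth spacelike hypersurface. If $t_1=\infty$, all timelike and null geodesics are future complete.
\end{theorem}

The first step is to bound the propagator $\Phi_k(t,s)$ of (\ref{lin}), acting on $\hat U$. We claim that there is a function $m(t)\ge\mu(t)$ such that
\begin{equation}\label{prop}
\int_Im\,dt<r-r',\qquad |\Phi_k(t,s)|\le C\exp\left(\kk\int_s^tm\right)\quad\text{for }s\le t.
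\end{equation}
For $|k|\ge1$ the system (\ref{lin}) is $\partial_t\hat U=\frac{|k|}aA(t)\hat U-2H(0,\hat v)$, with a real matrix $A$ independent of $k$. This matrix is block triangular, because $q$ and $\hat v_{1A}$ have no sources, while $\hat h_{11}$ and $\hat h_{1A}$ source nothing. These variables give the eigenvalue $0$, the TT block gives $\pm i$, and the block of $(|k|\tau,p)$ gives $\pm\sqrt{-c^2}$. The largest real part of an eigenvalue is thus $a\mu$.

On a compact time interval choose a smooth $m>\mu$, as close to $\mu$ as needed. The matrix
$$\Sigma(t)=\int_0^\infty e^{-2sam}\,e^{sA^\top}e^{sA}\,ds$$
is smooth and positive definite, and $\Sigma A+A^\top\Sigma=2am\Sigma-\id$. Hence
$$\partial_t(\hat U^\dagger\Sigma\hat U)\le(2|k|m+C)\,\hat U^\dagger\Sigma\hat U,$$
which gives the bound in (\ref{prop}). For $|k|\le1$ the coefficients are bounded and the bound is immediate. If $t_1=\infty$, we use this argument up to a late time $t_2$ after which $H>0$. For $t>t_2$ the friction term has a good sign, so $\partial_t|\hat U|\le C_0\kk|\hat U|/a$ for all $k$, with a constant $C_0\ge a\mu$ independent of $t_2$. There we put $m=C_0/a$, whose integral over $[t_2,\infty)$ tends to zero as $t_2\to\infty$. This proves (\ref{prop}).

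Next, choose $\kappa>0$ with $\int_I(m+\kappa/a)\,dt\le r-r'$ and set
$$\rho(t)=r-\int_{t_0}^t\left(m+\frac\kappa a\right)\ \ge\ r'+\ell(t,t_1).$$
We solve
$$\hat U(t)=\Phi_k(t,t_0)\hat U(t_0)+\int_{t_0}^t\Phi_k(t,s)\hat N(U(s))\,ds$$
in the norm $\|U\|_*=\sup_t\|U(t)\|_{\rho(t)}$. By (\ref{prop}) the first term has norm at most $C\delta$. In the second term, the power of $\kk$ lost in (\ref{nonlin}) is recovered from
$$\int_{t_0}^t\frac{\kk}{a(s)}\exp\left(-\kappa\kk\int_s^t\frac{dt'}{a}\right)ds\le\frac1\kappa.$$
The second term therefore vanishes at $U=0$ and has Lipschitz constant $C\kappa^{-1}(\|U\|_*+\|U'\|_*)$. For small $\delta$ we have a contraction on a ball of radius $O(\delta)$, and its fixed point obeys (\ref{bound}). By Sec.~\ref{sec:model} it solves all the field equations.

It remains to read off the geometry. Since $r'>0$, the fields $h,v$ and each of their spatial derivatives are $O(\delta)$ uniformly. By the Gauss, Codazzi and Ricci equations, the Riemann tensor is a polynomial in $K^i_j$, $\dot K^i_j$, $D_lK^i_j$ and $\cR^i_j$. All of these are bounded by (\ref{evol}), because $\dot K=K_P\dot P$.

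For the density, (\ref{hv}) gives $\partial_t(a^2v)=O(\delta a)$, and so $v=O(\delta/a)$. The same holds for the spatial derivatives of $v$. The right-hand side of (\ref{charge}) is $O(|v|+|\partial v|+|\partial^2v|)=O(\delta/a)$, which is integrable in time. Hence $\sqrt\gamma\,\epsilon=a^3\bar\epsilon+O(\delta)>0$.

Suppose that $\bar P(t_*)=P_*$ at an interior time. The function $\bar P$ decreases with nonzero derivative, while $P-\bar P$ and its first derivatives are $O(\delta)$. By the implicit function theorem, the set $P=P_*$ is a smooth graph $t=t_*+O(\delta)$ with slope $O(\delta)$, and so it is spacelike. This applies to the bounce as well as to the branch points.

Finally, take a causal geodesic with tangent $(t',x'^i)$ and put $V^2=\gamma_{ij}x'^ix'^j$. Then $t'^2-V^2$ is constant and
$$\frac{dV^2}{dt}=-2K_{ij}x'^ix'^j\le-2\left(H-\frac{C\delta}a\right)V^2.$$
Thus $aV$ and $t'$ are bounded. The geodesic and its tangent stay in a compact set while $t$ is bounded, and $t$ cannot reach infinity at a finite affine parameter. This completes the proof of Theorem~\ref{T1}.

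\medskip
At a branch point of the CM function we have $\chi=-\sin P=\pm1$ and $\dot P\ne0$. Therefore $\partial_\mu\chi=0$ and $\ddot\chi\neq0$ on the whole branching hypersurface. Ref.~\cite{BGY} identified exactly this behaviour as necessary for the mechanism, and we see that it needs no tuning.

The equations are invariant under reversing the signs of $t,P,\sigma$ together with $E(P)\to E(-P)$, so Theorem~\ref{T1} also holds towards the past. In particular, let $\Lambda>0$ in the CM model and let $r$ exceed both $\ell(-\infty,t_0)$ and $\ell(t_0,\infty)$. Then \emph{all small data give bouncing universes with bounded curvature and positive density, whose causal geodesics are complete in both directions}.

\section{\label{sec:sing}No curvature bound below the threshold}

The length $\ell$ in Theorem~\ref{T1} cannot be lowered, because below it actual singularities form. We write $F\asymp G$ if $F/G$ lies between two positive constants.

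\begin{theorem}\label{T2}
Suppose that $c^2<0$ on $[t_0,T]$. Let $0<r<\ell(t_0,T)<r_1$ and $0<\beta<1$. Any data with sufficiently small norm $\|\cdot\|_{r_1}$, in particular the Friedmann data, are a limit in $\|\cdot\|_r$ of data whose solutions are smooth on $[t_0,T)\times\mathbb R^3$ and satisfy
\begin{equation}\label{blow}
R(t,0)\asymp(T-t)^{-\beta},\qquad \epsilon(t,0)\asymp(T-t)^{-\beta}\qquad\text{as }t\to T.
\end{equation}
\end{theorem}

The worldline $x=0$ is a timelike geodesic with proper time $t$. By (\ref{blow}) it cannot be continued to $t=T$ in any $C^2$ extension of the metric. In the CM model $c^2<0$ at all times, so $T$ is arbitrary. Given $r<\ell(t_0,t_1)$, with $t_1$ finite or not, we can choose $T<t_1$ with $r<\ell(t_0,T)$. The two theorems therefore have the same threshold.

For the proof, put $L(t)=\ell(t,T)\asymp T-t$ and $\alpha=4-\beta$, and fix $\theta\in(0,1)$ with $\theta L(t_0)>r$. Let the given data have norm $\delta$ in $\|\cdot\|_{r_1}$. By Theorem~\ref{T1}, their solution $U^0$ is regular up to $T$ and obeys $\|U^0(t)\|_{\theta L(t),\alpha}\le C\delta$. We look for a solution $U^0+W$. Then $W$ obeys (\ref{lin}) with the source
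$$\mathcal N=N(U^0+W)-N(U^0).$$
In the rest of this section $\tau,p,q,\hat h,\hat v$ refer to $W$. By (\ref{Qk}), the constraint at $t_0$ is
\begin{equation}\label{g}
(-q,\hat v_{12},\hat v_{13})\big|_{t_0}=g\equiv\frac{\hat Q(U^0+W)-\hat Q(U^0)}{i|k|}\bigg|_{t_0}.
\end{equation}

We begin by isolating the growing mode. Let $\kappa>0$ be small and $k_*\ge1$ large. For $|k|\ge k_*$ define $Z=(z_+,z_-,z_{\rm T},z_{\rm C},z_{\rm G})$ by
\begin{gather*}
z_\pm=\frac{|k|\tau}2\pm\frac{2c^2p+q}{\sqrt{-c^2}},\qquad z_{\rm T}=\left(|k|\hat h^{\rm TT},2\hat v^{\rm TT}\right),\\
z_{\rm C}=(-q,\hat v_{12},\hat v_{13}),\qquad z_{\rm G}=\kappa|k|\left(\hat h_{11}-\frac{1+c^2}{2c^2}\tau,\ \hat h_{12},\ \hat h_{13}\right).
\end{gather*}
The map $\hat W\mapsto Z$ is invertible, smooth in $t$ and independent of $|k|$. By (\ref{lin}), the terms of order $|k|$ in $\dot Z$ are as follows. They are $\pm|k|\mu z_\pm$ for $z_\pm$, a rotation with frequency $|k|/a$ for $z_{\rm T}$, and zero for $z_{\rm C}$. For $z_{\rm G}$ they are
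$$\frac{\kappa|k|}a\left(-(3+c^{-2})q,\ 2\hat v_{12},\ 2\hat v_{13}\right),$$
which we treat as an error. With $y=(z_-,z_{\rm T},z_{\rm C},z_{\rm G})$ we obtain
\begin{equation}\label{Z}
\dot z_+=|k|\mu z_++F_+,\qquad \dot y=|k|B(t)y+F_y,\qquad B+B^\top\le0.
\end{equation}
Here $F=(F_+,F_y)$ is linear in $Z$ and $\hat{\mathcal N}$, and
\begin{equation}\label{F}
|F|\le(C\kappa|k|+C_\kappa)|Z|+C_\kappa|\hat{\mathcal N}|.
\end{equation}
Constants depend on $\kappa$ or $k_*$ only where indicated. The propagator $\Psi_k(t,s)$ of $\dot y=|k|By$ has norm at most one for $s\le t$.

We now prescribe $z_+=\eta|k|^{-\alpha}$ at the final time, with small $\eta>0$, and everything else at the initial time:
\begin{equation}\label{mixed}
\begin{aligned}
z_+(t)&=\eta|k|^{-\alpha}e^{-|k|L(t)}-\int_t^Te^{-|k|(L(t)-L(s))}F_+(s)\,ds,\\
y(t)&=\Psi_k(t,t_0)(0,0,g,0)+\int_{t_0}^t\Psi_k(t,s)F_y(s)\,ds.
\end{aligned}
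\end{equation}
For $|k|<k_*$ we put
\begin{equation}\label{low}
\hat W(t)=\Phi_k(t,t_0)\hat W_g+\int_{t_0}^t\Phi_k(t,s)\hat{\mathcal N}(s)\,ds,
\end{equation}
where $\hat W_g$ has $(-q,\hat v_{12},\hat v_{13})=g$ and vanishing $\hat h$, $\hat v_{11}$, $\hat v^{\rm TT}$. These prescriptions do not depend on the choice of $e_2,e_3$. They are compatible with complex conjugation under $k\to-k$, and so they preserve the reality of $W$. Any solution of (\ref{mixed}) and (\ref{low}) satisfies both the evolution equations and the constraint (\ref{g}).

Write these equations as $W=W_*+\mathcal T(W)$, where $W_*$ is the explicit term proportional to $\eta$. Then $\mathcal T(0)=0$. We use the norm
$$\|W\|_\sharp=\sup_{t,k}|k|\kk^{\alpha-1}e^{\theta L(t)\kk}\times\begin{cases}|Z|,&|k|\ge k_*,\\ |\hat W|,&|k|<k_*.\end{cases}$$
It is equivalent to $\sup_t\|W(t)\|_{\theta L(t),\alpha}$ up to factors $C_\kappa$, and $\|W_*\|_\sharp=\eta$. With the weight included, the two kernels in (\ref{mixed}) are bounded by
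$$e^{-(1-\theta)|k|(L(t)-L(s))}\quad(s\ge t),\qquad e^{-\theta|k|(L(s)-L(t))}\quad(s\le t).$$
Since $\mu$ is bounded below and $0<\theta<1$, each of them has integral at most $C/|k|$. This recovers the derivative lost in (\ref{nonlin}) and (\ref{F}). The second line of (\ref{nonlin}) bounds $g$ with precisely the weight of our norm, and the propagator in (\ref{low}) is bounded by $C_{k_*}$. On the ball $\|W\|_\sharp\le2\eta$, the map $\mathcal T$ therefore has Lipschitz constant at most
$$C\kappa+\frac{C_\kappa}{k_*}+C_{\kappa,k_*}(\delta+\eta).$$
We make this smaller than $\theta/16$ by choosing first $\kappa$, then $k_*$, and then upper bounds for $\delta$ and $\eta$. There is then a fixed point, and
\begin{equation}\label{close}
\|W-W_*\|_\sharp\le\frac{\theta\eta}8.
\end{equation}
For $t<T$ the radius $\theta L(t)$ is positive, so $U^0+W$ is a smooth solution of all the field equations. Since $\theta L(t_0)>r$, we also have $\|W(t_0)\|_r\le C_\kappa\eta$, which tends to zero with $\eta$.

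It remains to compute the curvature at $x=0$. For the total perturbation $h$,
$$a^2\cR=\partial_i\partial_jh_{ij}-\partial_i\partial_i\tr h+O\left(|h||\partial^2h|+|\partial h|^2\right).$$
In the linear term, $U^0$ and the modes of $W$ with $|k|<k_*$ give bounded contributions. The other modes give the integral of $|k|^2\tau=|k|(z_++z_-)$. The part due to $W_*$ is
\begin{equation}\label{lead}
\eta\int_{|k|\ge k_*}|k|^{1-\alpha}e^{-|k|L}d^3k=4\pi\Gamma(\beta)\,\eta L^{-\beta}+O(1).
\end{equation}
By (\ref{close}), the part due to $W-W_*$ is at most $\frac{\theta\eta}4\cdot4\pi\Gamma(\beta)(\theta L)^{-\beta}$ in absolute value. This is no more than a quarter of the leading term in (\ref{lead}). In the nonlinear terms, $\alpha>3$ gives $|h|+|\partial h|\le C_\kappa(\delta+\eta)$, while $|\partial^2h|\le C_\kappa\eta L^{-\beta}+O(1)$. For small $\delta$ and $\eta$ these terms contribute at most another quarter, up to $O(1)$. Hence $\cR(t,0)\asymp(T-t)^{-\beta}$.

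The fields $P$ and $\sigma$ stay uniformly close to their background values. Equations (\ref{evol}) and (\ref{ham}) then give
$$R=\cR+2\dot K+\frac43K^2+\sigma^2=\left(1-\frac12K_P\right)\cR+O(1),\qquad \epsilon=\frac12\cR+O(1).$$
On the background $K_P=1+3c^2<1$, so the coefficient $1-\frac12K_P$ is positive and bounded away from zero. This proves (\ref{blow}) and Theorem~\ref{T2}.

\section{\label{sec:general}Beyond the Chamseddine-Mukhanov function}

The obstruction of Ref.~\cite{BGY} can be avoided by giving $f$ more branches. The present one cannot.

\begin{theorem}\label{T3}
In any analytic model, let a flat Friedmann solution with $\bar\epsilon>0$ exist at $t_0$ and pass from contraction to expansion at $t_b>t_0$. Then there is $T\in(t_0,t_b)$, with $\ell(t_0,T)>0$, which has the following property. For all $0<r<\ell(t_0,T)$ and $0<\beta<1$, there are data with arbitrarily small $\|U(t_0)\|_r$ whose solutions are smooth for $t_0\le t<T$ and satisfy (\ref{blow}).
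\end{theorem}

Indeed, $3\dot H=-\frac32K_P\bar\epsilon$ is non-negative at the bounce. Therefore $K_P\le0$ there, and $c^2(t_b)\le-\frac13$ by (\ref{cs}). This is the gradient instability found in Ref.~\cite{dC2}. Let $t_e<t_b$ be the infimum of the times $t\ge t_0$ with $c^2<0$, so that $\ell(t_0,t_e)=0$. The function $c^2(t)$ is analytic and has isolated zeros. Hence it is negative on $(t_e,T]$ for some $T\in(t_e,t_b)$.

Given $r<\ell(t_0,T)$, we can choose $t'\in(t_e,T)$ close to $t_e$ and a number $\tilde r$ such that
$$r+\ell(t_0,t')<\tilde r<\ell(t',T).$$
Theorem~\ref{T2} on $[t',T]$ gives singular solutions with arbitrarily small $\|U(t')\|_{\tilde r}$. The time-reversed Theorem~\ref{T1} extends them back to $t_0$, with $\|U(t_0)\|_r\le C\|U(t')\|_{\tilde r}$. This proves Theorem~\ref{T3}.

\medskip
These data converge to the Friedmann data uniformly, together with each derivative, and their initial mimetic density is positive. Thus no analytic choice of $f$ makes such a bounce stable in a $C^n$ or $C^\infty$ topology. For comparison, $f=0$ describes GR with irrotational dust, where $\ell=0$. There Theorem~\ref{T1} gives stability on compact time intervals for every $r>0$. The singularities found here are therefore caused by the same term which produces the bounce.

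\section{Discussion}

The branch points themselves do no harm. The equations are regular there, and an open set of analytic data without symmetry passes through them. What limits the mechanism is the imaginary sound speed which every such bounce requires. It uses up the radius of analyticity at the rate $\mu$, and nonlinear effects do not prevent a singularity when the radius runs out. For the CM bounce with $\Lambda=0$, the total radius needed is given by (\ref{ellCM}). Measured at the bounce, it is a few times the limiting curvature length.

The singularities of Theorem~\ref{T2} are mild. The metric stays non-degenerate and has bounded first derivatives, so they are not caustics of the mimetic flow. The value of $\square\phi$ remains close to the background one, which explains why a bound on $\square\phi$ does not stop them. They involve arbitrarily short wavelengths, so our statements concern the classical theory with no cutoff. They do not extend to LQC itself, or to other theories with the same Friedmann equation, such as the cuscuton model of Ref.~\cite{AG}.

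Several questions remain. We have not treated the borderline $r=\ell$ or additional matter fields. For $\Lambda=0$, Theorem~\ref{T1} covers every finite time interval, but the allowed size of the data depends on the interval. For general functions we have shown the threshold to be sharp only within the first epoch of negative $c^2$. It would also be interesting to know whether the singular solutions can be continued past $T$ in some weak sense.

\end{document}
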